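\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\Term}{\mathit{Term}}
\newcommand{\CN}{\mathit{LimInf}({=}{-}\infty)}
\newcommand{\sink}{\mathsf{sink}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\tick}{\mathsf{tick}}
\newcommand{\since}{\mathbin{\mathsf{S}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Complexity of the Termination Value of\\ One-Counter MDPs and Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

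\begin{document}
\maketitle

\begin{abstract}
One-counter MDPs (OC-MDPs) and one-counter simple stochastic games (OC-SSGs)
combine a finite stochastic control, with one or two players, and an unbounded
counter. Their \emph{termination value} is the probability, under optimal play,
that the counter reaches~$0$. Br\'azdil, Bro\v{z}ek, Etessami and Ku\v{c}era
showed that it can be approximated within any $\eps>0$ in exponential time for
OC-MDPs and in nondeterministic exponential time for OC-SSGs. They asked for
better bounds, whether polynomial time suffices for OC-MDPs, and whether the
value can be compared exactly with a rational number.

We show that, with $\eps$ written in binary, approximation is PSPACE-complete
for OC-SSGs, for maximizing OC-MDPs and for minimizing OC-MDPs. Polynomial space
also suffices to compute $\eps$-optimal strategies. For OC-MDPs we give a fully
polynomial additive approximation scheme, whose running time is polynomial in
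the input size and in $1/\eps$. Finally, we show that exact comparison with a
rational number is undecidable for both kinds of OC-MDPs.

Both algorithms rest on a stability property of the Bellman equation, which
shows that an exponentially small discount hardly changes the value.
\end{abstract}

\section{Introduction}
\label{sec:intro}

One-counter automata are among the simplest finite descriptions of
infinite-state systems. With probabilities on their transitions they are
essentially the discrete-time quasi-birth-death processes of queueing
theory~\cite{EWY10}. Adding a controller, or two opposing players, gives
\emph{one-counter MDPs (OC-MDPs)} and \emph{one-counter simple stochastic games
(OC-SSGs)}~\cite{BBEKW10,BBE10}. Every control state belongs to chance, to player
Max or to player Min. Its owner selects the next transition, which adds $-1$,
$0$ or $+1$ to the counter.

Under the \emph{termination} objective, Max wants the counter to reach $0$ and
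Min wants to prevent this. The \emph{qualitative} question, whether the value of
this game is $1$, is in P for OC-MDPs and in $\mathrm{NP}\cap\mathrm{coNP}$ for
OC-SSGs~\cite{BBEKW10,BBE10}. We study the two \emph{quantitative} questions:
approximating the value within an additive error $\eps$, and comparing it with a
rational threshold.

Br\'azdil, Bro\v{z}ek, Etessami and Ku\v{c}era~\cite{BBEK13} proved that the value
can be approximated and that $\eps$-optimal strategies can be computed. They cut
the counter off at an exponentially large level and solve the resulting finite
game. This takes exponential time for OC-MDPs and nondeterministic exponential
time for OC-SSGs. A recent preprint~\cite{OpenAI26} gives a quasipolynomial
algorithm for finite turn-based stochastic games. Applied to the truncated game,
it removes the nondeterminism, but the bound is still exponential time. The
authors of~\cite{BBEK13} asked for better bounds, pointing out that no lower bound
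excluded polynomial time for OC-MDPs. They also asked whether the threshold
problem is decidable. That problem has since been shown to be at least as hard as
the Positivity problem for linear recurrences~\cite{PB24}, whose decidability is
open.

\medskip\noindent\textbf{Our contribution.}
Our \emph{main result} (Theorem~\ref{thm:main}) answers these questions. The
answer depends on the precision required.

\begin{itemize}\itshape
\item With $\eps$ in binary, the termination value of an OC-SSG can be
approximated, and $\eps$-optimal strategies computed, in polynomial space.
Approximation is PSPACE-hard already for maximizing OC-MDPs and for minimizing
OC-MDPs.
\item With $1/\eps$ in unary, and in particular for every fixed $\eps$, the
termination value of an OC-MDP can be approximated in polynomial time.
\item The exact threshold problem is undecidable, for maximizing OC-MDPs and for
minimizing OC-MDPs.
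\end{itemize}

We outline the proofs. The Bellman equation relates only adjacent counter levels,
so one would like to guess a rounded solution level by level. However, a play of
the truncated game can last doubly exponentially long, and rounding errors could
accumulate for all that time. We use the invariance of the game under shifts of
the counter to tilt an approximate solution until it decreases strictly with the
counter. Against the tilted function, a best response of Max is decided in
exponential expected time. Hence polynomially many bits per number suffice, and
the game may also be replaced by a discounted one.

With one player, the Bellman inequalities define a convex set, so we may average
shifted copies of the value function. We show that this function varies slowly
on a logarithmic scale of counter values. As a result, the exponentially large
linear program for the value has nearly optimal solutions that are polynomials of
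low degree in the counter. The ellipsoid method finds them.

For PSPACE-hardness, the controller counts down through all assignments of a
quantified Boolean formula, and its claims are checked at rare random moments.
For undecidability, differences between values simulate a universal machine. The
difficulty is that the value is then an infinite series depending on the whole
computation, whereas the threshold must be a rational number known in advance. We
let the machine compute, one phase ahead, the contribution of its next zero test
and subtract it. The series then telescopes.

\medskip\noindent\textbf{Related work.}
Without players, termination probabilities can be approximated in time polynomial
in the input size and $\log(1/\eps)$~\cite{SEY15}. Our lower bound shows that this
does not extend to one player unless $\mathrm{P}=\mathrm{PSPACE}$. Earlier
complexity lower bounds concern other questions about OC-MDPs. Expected
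termination time cannot be approximated in polynomial time unless
$\mathrm{P}=\mathrm{NP}$~\cite{BKNW12}. Qualitative \emph{selective} termination,
where the final control state matters, is PSPACE-hard~\cite{GL10}. Finding an
exactly optimal first action in an MDP with a binary horizon is
EXPTIME-complete~\cite{BKNPS19}. Threshold problems become decidable for certain
interval strategies~\cite{AMNR25}, while optimal strategies can be aperiodic even
in solvency games~\cite{GLMOW26}.

Several of our tools come from earlier work. Both algorithms use the cut-off
bound of~\cite{BBEK13}. Guessing values on small separators is used for games of
bounded treewidth in~\cite{CMSS23}, and our tilting is an inf-convolution, a
standard device in the theory of viscosity solutions. Smoothing solutions of a
convex Bellman equation follows Krylov~\cite{Krylov98}. Restricting the linear
program of an MDP to a few basis functions goes back to~\cite{SS85}. The hardness
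proof uses residue tests on the counter, as in~\cite{GL10}, and evaluates
quantifiers by nested temporal operators, as in~\cite{MS03}. The undecidability
proof simulates a machine by a piecewise linear recurrence, in the spirit
of~\cite{SS95}. It removes subtraction with the offset technique
of~\cite{AKM17,BKNPS19}, and it draws a random initial counter value as
in~\cite{PB24}. The telescoping is the additional step that yields a rational
threshold.

\section{Preliminaries}
\label{sec:prelim}

We write $x_+=\max\{x,0\}$, coordinatewise for vectors. Intervals of counter
values are intervals of integers.

\begin{definition}
An \emph{OC-SSG} $\A=(Q,\Delta,P)$ has a finite set $Q$ of \emph{control states},
divided into states of Max, states of Min and stochastic states. It has a set
$\Delta\subseteq Q\times\{-1,0,1\}\times Q$ of \emph{rules}, with at least one rule
leaving each state. For each stochastic state, $P$ gives a positive rational
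probability distribution on the rules leaving it. If Min has no states, $\A$ is a
\emph{maximizing OC-MDP}. If Max has none, it is a \emph{minimizing OC-MDP}. The
\emph{sign} of an OC-MDP is $\kappa=+1$ in the first case and $\kappa=-1$ in the
second, and its player is called the \emph{controller}.
\end{definition}

A \emph{configuration} is a pair $(q,c)\in Q\times\Zset$, and $c$ is its
\emph{level}. The rule $(q,k,r)$ leads from $(q,c)$ to $(r,c+k)$. A \emph{strategy}
selects rules in its player's states, possibly at random and depending on the
history. It is \emph{pure} if it does not randomize, and \emph{counterless} if it
depends only on the current control state. Strategies $\sigma$ of Max and $\pi$ of
Min and an initial configuration $x$ determine a probability measure
$\Prb^{\sigma,\pi}_x$ on runs.

We write $\size\A$ for the encoding size of $\A$, with probabilities in binary. We
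put $n=|Q|$ and let $p$ be the least probability occurring in $P$ (or $1$ if there
is none). In constructions, rules of probability $0$ are omitted and identical
rules are merged.

\paragraph{Objectives}
The objective $\Term$ is the set of runs that visit a level $\le0$. The objective
$\CN$ is the subset of runs on which the counter has lower limit $-\infty$. Both
games are determined~\cite{Martin98}. Their values are
\[
V(q,c)=\sup_\sigma\inf_\pi\Prb^{\sigma,\pi}_{(q,c)}(\Term),
\qquad
\nu_q=\sup_\sigma\inf_\pi\Prb^{\sigma,\pi}_{(q,c)}(\CN).
\]
The second does not depend on $c$. We also regard $\nu$ as a function on
configurations, so that $\nu\le V$. A strategy is \emph{$\eps$-optimal} in $x$ if,
against every opponent, it guarantees the value in $x$ up to an error $\eps$.

\begin{fact}[{\cite{BBE10}; see \cite[Section~3]{BBEK13}}]
\label{fact:nu}
The numbers $\nu_q$ are rationals of polynomial encoding size. Max and Min have
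pure counterless strategies $\sigma^*$ and $\pi^*$ that are optimal for $\CN$ in
all configurations. The numbers and strategies can be guessed and verified in
polynomial time, and hence computed in polynomial space. For OC-MDPs they can be
computed in polynomial time.
\end{fact}

\begin{fact}[{\cite[Sections~3.1, 3.2 and the appendix]{BBEK13}}]
\label{fact:N}
There is a polynomial $\phi$ with the following property. For every OC-SSG $\A$
and $0<\eps<1$, let $N=2^{\phi(\size\A)}\lceil1+\log_2(1/\eps)\rceil$. Then
$\Prb^{\sigma,\pi^*}_{(q,c)}(\Term)\le\nu_q+\eps$ for all $\sigma$, all $q\in Q$ and
all $c\ge N$.
\end{fact}

In particular, at levels $\ge N$ we have $\nu\le V\le\nu+\eps$, and $\sigma^*$ and
$\pi^*$ are $\eps$-optimal for termination.

\paragraph{The Bellman Operator}
For a real function $W$ on configurations, $(FW)(q,c)$ denotes the maximum, the
minimum or the $P$-average of $W(r,c+k)$ over the rules $(q,k,r)$, according to the
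owner of $q$. The operator $F$ is monotone, and it commutes with adding constants
and with shifting the counter. Hence it is nonexpansive in the supremum norm. It
is convex for maximizing OC-MDPs and concave for minimizing ones. The usual
optimality equations say that $F\nu=\nu$, and that $FV=V$ at positive levels.

\section{Main Result}
\label{sec:main}

\begin{theorem}[Main]
\label{thm:main}
Consider inputs consisting of an OC-SSG $\A$, a configuration $(q,i)$ with $i\ge1$,
and a rational $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] A rational $v$ with $|V(q,i)-v|\le\eps$, and pure strategies for both
players that are $\eps$-optimal for termination in all configurations, can be
computed in space polynomial in $\size\A$, $\log i$ and
$\log(1/\eps)$.\footnote{As usual, the write-only output tape is not counted. Each
strategy follows an exponentially long list of moves, indexed by configurations,
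until it switches to a counterless strategy. Any single entry of the list is
computable in polynomial space.}
\item[(b)] If $\A$ is a maximizing or minimizing OC-MDP, such a number $v$ can be
computed in time polynomial in $\size\A$, $\log i$ and $1/\eps$.
\item[(c)] Given also a rational $\theta$, with $\theta$ and $\eps$ in binary, it is
PSPACE-hard to distinguish $V(q,1)\ge\theta+\eps$ from $V(q,1)\le\theta-\eps$.
\item[(d)] Given $\A$, $q$ and a rational $\theta$, each of the questions
$V(q,1)\ge\theta$, $V(q,1)\le\theta$ and $V(q,1)=\theta$ is undecidable.
\end{enumerate}
Parts (c) and (d) hold already for maximizing OC-MDPs, and already for minimizing
OC-MDPs.
\end{theorem}

We first describe the setting of the two algorithms. It suffices to achieve error
$5\eps$, and we may assume that $1/\eps$ is an integer. Take $N$ from
Fact~\ref{fact:N} and put
\begin{equation}
\label{eq:param}
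\eta=\frac{\eps}{N},\qquad H=\frac{n^3}{p^{n}\eta^{2}},\qquad
\delta=\frac{\eps}{8H},\qquad TW=\delta\nu+(1-\delta)FW .
\end{equation}
These numbers have encoding size polynomial in $\size\A$ and $\log(1/\eps)$. The
operator $T$ describes a game that is interrupted with probability $\delta$ in
every step, and then pays $\nu$. It is a monotone contraction, it commutes with
shifts of the counter, and $T\nu=\nu$. Let $U$ be the unique bounded function on
$Q\times\Zset$ such that
\[
U=1\ \text{ at levels }\le0,\qquad U=TU\ \text{ at levels }\ge1 .
\]
Section~\ref{sec:stable} shows that approximate solutions of the Bellman equation
bound $V$ from above, and deduces that $U$ is close to $V$.
Sections~\ref{sec:pspace} and~\ref{sec:fptas} contain the algorithms, and
Sections~\ref{sec:hard} and~\ref{sec:undec} the lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), compute the function $W$ and the strategies of Lemma~\ref{lem:pspace}.
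Return $W(q,i)$ if $i\le N$, and $\nu_q$ otherwise.

For (b), let $K=\lceil\log_2N\rceil\ge1$ and $\zeta=\eps/(12nK)$. The algorithm is
as follows.
\begin{enumerate}
\item Compute $\nu$ by Fact~\ref{fact:nu}, and set $b:=\nu\in\Qset^Q$.
\item For $k=K,K-1,\dots,1$, apply Lemma~\ref{lem:halve} to $b$ and $R=2^ki$. Round
each entry of the result to the nearest multiple of $\zeta$, and call the new
vector $b$.
\item Return $b_q$.
\end{enumerate}
Since $2^Ki\ge N$, Fact~\ref{fact:N} and Lemma~\ref{lem:U} show that the initial
vector is within $\eps$ of $U(\cdot,2^Ki)$. Each round halves the level, takes
polynomial time, and adds at most $11n\zeta+\zeta\le\eps/K$ to the error. So the
final $b_q$ is within $2\eps$ of $U(q,i)$. By Lemma~\ref{lem:U} it is within $5\eps$
of $V(q,i)$.

Part (c) follows from Lemmas~\ref{lem:qbf} and~\ref{lem:gap}, because truth of
quantified Boolean formulas is PSPACE-complete. In the notation of
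Lemma~\ref{lem:gap}, take $\eps=\Gamma/2$ and $\theta=\theta_0-\kappa\Gamma/2$.
Part (d) follows from Fact~\ref{fact:conway} and Lemma~\ref{lem:undec}.
\end{proof}

\subsection{Bounding the Value by Approximate Solutions}
\label{sec:stable}

In an arbitrary game with exponentially many states, an exponentially small error
in the Bellman inequalities can hide a constant error in the value. The next lemma
shows that this does not happen for termination.

\begin{lemma}
\label{lem:stable}
Let $W$ be a function on $Q\times[0,N]$ with $\nu\le W\le1$, with $W=1$ at level
$0$, and with $FW\le W+2\delta$ at levels $0<c<N$. Extend $W$ by $1$ to negative
levels, and put
\[
Z(q,c)=\min_{0\le s\le N}\bigl(W(q,c-s)+\eta(N-s)\bigr)\qquad(0\le c\le N).
\]
Let $\pi_W$ choose, in each configuration of Min, the first rule that minimizes $Z$
at the successor. It does so as long as the level is strictly between $0$ and $N$,
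and afterwards it follows $\pi^*$ forever. Then
\[
\Prb^{\sigma,\pi_W}_x(\Term)\le W(x)+3\eps
\qquad\text{for all $\sigma$ and all $x\in Q\times[0,N]$.}
\]
\end{lemma}

\begin{proof}
The term $s=N$ in the minimum equals $1$, and the term $s=0$ equals $W+\eps$. Thus
$\nu\le Z\le\min\{1,W+\eps\}$, and $Z=1$ at level $0$. The inequality
$FW\le W+2\delta$ also holds at levels $\le0$. Hence every term of the minimum
satisfies it at levels $0<c<N$, and by monotonicity of $F$,
\begin{equation}
\label{eq:Zsuper}
FZ\le Z+2\delta\qquad\text{at levels }0<c<N.
\end{equation}
If $Z(q,c)<1$, the minimum is attained at some $s<N$. Using $s+1$ at the next level
gives
\begin{equation}
\label{eq:steep}
Z(q,c+1)\le Z(q,c)-\eta\qquad\text{whenever $Z(q,c)<1$ and $c<N$.}
\end{equation}

Call a configuration \emph{final} if $Z=1$ there or its level is $N$. Fix the moves
of $\pi_W$, and consider the finite MDP in which Max is paid the value of $Z$ at
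the first final configuration visited, and $0$ if there is none. Every terminating
run visits a final configuration. Given the history up to the first such visit,
the probability of termination is at most the payoff plus $\eps$. This is trivial
if $Z=1$, and at level $N$ it follows from Fact~\ref{fact:N} and $\nu\le Z$. It
therefore suffices to show that the optimal expected payoff from $x$ is at most
$Z(x)+\eps$.

Maximizing this payoff is a finite reachability problem, so Max has an optimal
pure memoryless strategy~\cite{Puterman94}. Fix one, and let $(X_t)$ be the
resulting finite Markov chain, started in $x$. Stop it at the first time $\tau$ at
which $X_\tau$ is final or no final configuration is reachable from $X_\tau$. Then
$\Exp\tau<\infty$ and the payoff is at most $Z(X_\tau)$. By~\eqref{eq:Zsuper},
\begin{equation}
\label{eq:drift}
\Exp Z(X_\tau)\le Z(x)+2\delta\,\Exp\tau .
\end{equation}

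It remains to bound $\Exp\tau$. Call a step \emph{big} if it changes $Z$ by at least
$\eta/n$ in absolute value, and let $J$ count the big steps up to time $\tau$. From
a configuration where the chain does not stop, take a shortest path to one where
it does. If this path has more than $n$ steps, its first $n+1$ configurations are
distinct and not final. Two of them have the same control state. By~\eqref{eq:steep}
their $Z$-values differ by at least $\eta$, so one of the first $n$ steps is big.
In either case, with probability at least $p^n$ the chain stops or makes a big
step within $n$ steps. Summing over the consecutive blocks of $n$ steps that begin
before $\tau$, we obtain
\begin{equation}
\label{eq:blocks}
p^n\,\Exp\tau/n\le\Exp J+1 .
\end{equation}

Next put $Y_t=1-Z(X_t)$, so that $0\le Y_t\le1$. For $t<\tau$, the conditional
expectation of $Y_{t+1}-Y_t$ is at least $-2\delta$. Sum the identity
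\[
Y_{t+1}^2-Y_t^2=2Y_t(Y_{t+1}-Y_t)+(Y_{t+1}-Y_t)^2
\]
over $t<\tau$ and take expectations. This gives
$1\ge-4\delta\,\Exp\tau+(\eta/n)^2\,\Exp J$. Together with~\eqref{eq:blocks},
\[
\Exp\tau\le H(2+4\delta\,\Exp\tau)\le2H+\tfrac12\Exp\tau .
\]
Hence $\Exp\tau\le4H$, and the last term of~\eqref{eq:drift} is at most
$8\delta H=\eps$.
\end{proof}

We shall also use the standard comparison principle for discounted operators.

\begin{lemma}
\label{lem:compare}
Let $I$ be an interval $[c_0,c_1]$ or $[c_0,\infty)$, let $X,Y$ be bounded functions
on $Q\times I$, and let $e\ge0$. Suppose that $X\le TX$ and $Y\ge TY$ at the interior
levels of $I$, and that $X\le Y+e$ at its end levels. Then $X\le Y+e$ on
$Q\times I$.
\end{lemma}

\begin{proof}
The number $M=\sup(X-Y)$ satisfies $M\le\max\{e,(1-\delta)M\}$, so $M\le e$.
\end{proof}

\begin{lemma}
\label{lem:U}
We have $\nu\le U\le V\le U+3\eps$. Moreover, for all $q\in Q$ and $c\ge0$,
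\begin{equation}
\label{eq:lip}
0\le U(q,c)-U(q,c+1)\le\frac{n}{c+1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $T\nu=\nu$ and $TV\le V$, Lemma~\ref{lem:compare} gives $\nu\le U\le V$. At
positive levels, $FU-U=\delta(FU-\nu)\le\delta$. So Lemma~\ref{lem:stable} gives
$V\le U+3\eps$ up to level $N$. Above that level, $V\le\nu+\eps\le U+\eps$.

The function $U'(q,c)=U(q,c+1)$ also satisfies $U'=TU'$ at positive levels.
Lemma~\ref{lem:compare} on $[0,\infty)$ gives $U'\le U$. Put
$d_c=\max_q(U-U')(q,c)\ge0$. The same lemma on $[c,\infty)$ gives $U\le U'+d_c$
there, so the sequence $(d_c)$ is nonincreasing. Therefore
\[
(c+1)d_c\le\sum_{j=0}^{c}d_j\le\sum_{q\in Q}\bigl(U(q,0)-U(q,c+1)\bigr)\le n.
\qedhere
\]
\end{proof}

\subsection{Solving OC-SSGs in Polynomial Space}
\label{sec:pspace}

\begin{lemma}
\label{lem:pspace}
In space polynomial in $\size\A$ and $\log(1/\eps)$ one can compute a
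rational-valued function $W$ on $Q\times[0,N]$ with $W-2\eps\le V\le W+3\eps$, and
pure strategies for both players that are $5\eps$-optimal in all configurations.
\end{lemma}

\begin{proof}
Let $G$ be the product of $\lceil1/(\delta\eps)\rceil$ and the denominators of all
$\nu_q$. A \emph{table} is a function $W:Q\times[0,N]\to\{0,1/G,2/G,\dots,1\}$ with
\[
W\ge\nu,\qquad W(\cdot,0)=1,\qquad W(\cdot,N)=\nu,\qquad
|W-TW|\le\delta\eps\ \text{ at levels }0<c<N.
\]
Tables exist. Indeed, with the two end levels held fixed, $T$ is a contraction of
the set of real functions between $\nu$ and $1$. Round its fixed point $W_0$ up to
multiples of $1/G$. For the result $W$, both $W$ and $TW$ lie between $W_0$ and
$W_0+1/G$ at interior levels, so $W$ is a table.

Let $W$ be any table. At interior levels,
$FW=TW+\delta(FW-\nu)\le W+2\delta$. By Lemma~\ref{lem:stable}, the strategy $\pi_W$
keeps the termination probability at most $W+3\eps$.

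Let $\sigma_W$ choose a rule that maximizes $W$ at the successor, until the first
time $\tau$ at which the level is $0$ or $W\le\nu+2\eps$. From then on it follows
$\sigma^*$. Before time $\tau$ the level is strictly between $0$ and $N$, and
\[
(1-\delta)(FW-W)\ge\delta(W-\nu)-\delta\eps>\delta\eps .
\]
So, whatever Min does, each step before $\tau$ increases $W$ by at least
$\delta\eps$ in conditional expectation. As $W$ is bounded, $\tau$ is almost surely
finite, and the expectation of $W$ at time $\tau$ is at least its initial value.
From time $\tau$, the probability of termination is $1$ at level $0$, and at least
$\nu\ge W-2\eps$ otherwise. Thus $\sigma_W$ guarantees $W-2\eps$.

It follows that $W-2\eps\le V\le W+3\eps$, and that both strategies are
$5\eps$-optimal on $Q\times[0,N]$. From all other initial configurations the players
use $\sigma^*$ and $\pi^*$.

Finally, one level of a table takes polynomial space, and each constraint involves
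at most three consecutive levels. Given $c$ and the entries at levels $c-1$ and
$c$, we can test whether they can be continued up to level $N$ by guessing one
level at a time. By Savitch's theorem~\cite{Savitch70}, this test can be done in
deterministic polynomial space. By always choosing the least next level that
satisfies the constraints and can be continued, we generate the lexicographically
first table in polynomial space. Any entry of this fixed table can be recomputed
when needed. So $Z$, $\pi_W$ and $\sigma_W$ are computable in polynomial space too.
\end{proof}

\subsection{Approximating the Value of OC-MDPs in Polynomial Time}
\label{sec:fptas}

We use the following form of the ellipsoid method.

\begin{fact}[{\cite[Theorem~6.4.9]{GLS88}}]
\label{fact:gls}
Consider a polyhedron in $\mathbb{R}^k$ defined by rational inequalities, each of
encoding size at most $L$. Suppose that a polynomial-time routine decides whether
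a rational point belongs to it, and returns a violated inequality if it does not.
Then a rational linear function can be optimized over the polyhedron in time
polynomial in $k$, $L$ and the size of the function.
\end{fact}

\begin{lemma}
\label{lem:halve}
Let $\A$ be an OC-MDP, let $R\ge2$ be even, let $1/\zeta\ge8$ be an integer, and let
$b\in\Qset^Q$. In time polynomial in $\size\A$, $\log(1/\eps)$, $\log R$, $1/\zeta$
and the size of $b$, one can compute $b'\in\Qset^Q$ with
\[
\|b'-U(\cdot,R/2)\|_\infty\le\|b-U(\cdot,R)\|_\infty+11n\zeta .
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the sign of $\A$, and put $e=\|b-U(\cdot,R)\|_\infty$ and
$D=9\zeta^{-2}\lceil\log_2(4R/(\delta\zeta))\rceil$. Consider functions $W$ such that
each $W(r,\cdot)$ is a polynomial of degree at most $2D$. For each $q\in Q$, we
minimize $\kappa W(q,R/2)$ subject to
\begin{equation}
\label{eq:lp}
\kappa\bigl(W(r,0)-1\bigr)\ge0,\qquad
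\kappa\bigl(W(r,R)-b_r\bigr)\ge0,\qquad
\kappa(W-TW)(r,c)\ge0
\end{equation}
for all $r\in Q$ and all integers $0<c<R$. We let $b'_q$ be the value of $W(q,R/2)$
at an optimum.

\emph{Running time.}
At a state of the controller, the last constraint is a conjunction of linear
constraints, one for each rule. So \eqref{eq:lp} is a linear program in the
$n(2D+1)$ coefficients of $W$. It has exponentially many constraints, each of
polynomial size. For given coefficients, checking them amounts to checking that
polynomially many univariate rational polynomials are nonnegative on the integers
of $[1,R-1]$. For a nonzero polynomial, locate its real roots to within $1/2$, which
takes polynomial time~\cite[Chapter~10]{BPR06}. Then test $1$, $R-1$, and the
integers of the interval within distance $2$ of the located points. This finds a
violated constraint if there is one, so Fact~\ref{fact:gls} applies.

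\emph{Accuracy.}
By Lemma~\ref{lem:compare}, every feasible $W$ satisfies $\kappa(W-U)\ge-e$ on
$Q\times[0,R]$. It remains to exhibit a feasible $W$, possibly with real
coefficients, such that $\kappa(W-U)\le e+11n\zeta$ at level $R/2$.

We smooth $U$ with Landau's polynomial kernel. Put $s=\lfloor\zeta R\rfloor$ and
\[
\omega(x)=\Bigl(1-\frac{x^2}{9R^2}\Bigr)^{D},\qquad
S=\sum_{|x|\le s}\omega(x)\ge1,\qquad
f(r,c)=\frac1S\sum_{|x|\le s}\omega(x)\,U(r,c-\kappa s+x),
\]
where $x$ ranges over integers.

If $\kappa=1$, then $f(r,c)$ is an average of values of $U$ at levels $\le c$. The
inequality $U\ge TU$ holds at all levels, and $T$ is convex, so $f\ge Tf$. Also
$f=1$ at level $0$, and $f\ge U$ because $U$ is nonincreasing in the counter. If
$\kappa=-1$, the levels averaged are $\ge c$ and $T$ is concave. Then $f\le Tf$ at
positive levels, and $f\le U\le1$. In both cases,
\begin{equation}
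\label{eq:f}
\kappa\bigl(f(r,0)-1\bigr)\ge0,\qquad
\kappa\bigl(f(r,R)-b_r\bigr)\ge-e,\qquad
\kappa(f-Tf)(r,c)\ge0\quad(c\ge1).
\end{equation}
The levels averaged in $f(r,R/2)$ are within $2s\le R/4$ of $R/2$.
By~\eqref{eq:lip},
\begin{equation}
\label{eq:fmid}
|f(r,R/2)-U(r,R/2)|\le2s\cdot\frac{4n}{R}\le8n\zeta .
\end{equation}

Now define
\[
g(r,c)=\frac1S\sum_{j=-R}^{2R}\omega(j-c+\kappa s)\,U(r,j),
\]
which is a polynomial in $c$ of degree at most $2D$. For $c\in[0,R]$, this sum
contains all the terms of $f(r,c)$. In each other term, the argument $x$ of $\omega$
satisfies $\zeta R<|x|\le3R$, so $0\le\omega(x)\le\exp(-D\zeta^2/9)$. Hence
\[
|g-f|\le(3R+1)\exp(-D\zeta^2/9)\le\delta\zeta\qquad\text{on }Q\times[0,R].
\]
Put $W=g+\kappa(e+2\zeta)$. By~\eqref{eq:f}, $W$ satisfies the first two constraints
of~\eqref{eq:lp}. At interior levels,
\[
\kappa(W-TW)=\kappa(g-Tg)+\delta(e+2\zeta)\ge-2\delta\zeta+2\delta\zeta=0 .
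\]
So $W$ is feasible. By~\eqref{eq:fmid}, at level $R/2$ we have
$\kappa(W-U)\le e+2\zeta+\delta\zeta+8n\zeta\le e+11n\zeta$.
\end{proof}

\subsection{PSPACE-Hardness for OC-MDPs}
\label{sec:hard}

The two lower bounds do not use the parameters~\eqref{eq:param}. In both, $\sink$
is a stochastic state whose only rule is $(\sink,0,\sink)$. Its value is $0$ at all
positive levels.

Let $p_1,\dots,p_m$ be the first $m$ primes, and put $P_j=p_1\cdots p_j$ and $P_0=1$.
We consider \emph{predicates} of an integer $t\ge0$. An \emph{atom} has the form
``$t\bmod p_j\in E$'', for any set $E$ of residues. This includes the constants true
and false. Predicates are built from atoms with the binary connectives $\wedge$,
$\vee$ and $\since$ (``since''). Here $\alpha\since\beta$ holds at $t$ if there is
$t'\in[0,t]$ such that $\beta$ holds at $t'$ and $\alpha$ holds throughout
$[t'+1,t]$. Predicates are represented as circuits, so that subpredicates can be
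shared. Atoms have depth $0$.

\begin{lemma}
\label{lem:qbf}
From a quantified Boolean formula $\Psi$ with $m\ge1$ variables one can construct in
polynomial time a predicate $\chi$ with the following property. If $\Psi$ is true,
$\chi$ holds at every $t\ge0$. If $\Psi$ is false, $\chi$ fails at $t=P_m-1$.
\end{lemma}

\begin{proof}
Write $\Psi=\mathsf{Q}_mx_m\cdots\mathsf{Q}_1x_1\,\varphi$, where negations in
$\varphi$ occur only at variables. By the Chinese remainder theorem, the condition
$t\equiv a\pmod{P_j}$ is a conjunction $C_{j,a}$ of atoms, and its negation is a
disjunction $\bar C_{j,a}$ of atoms. The predicate
\[
\langle j,a\rangle\psi=\bar C_{j,a}\since(C_{j,a}\wedge\psi)
\]
evaluates $\psi$ at the greatest $t'\in[0,t]$ with $t'\equiv a\pmod{P_j}$, if there
is one.

Let $t$ encode the assignment in which $x_j$ is true iff the digit
$\lfloor t/P_{j-1}\rfloor\bmod p_j$ is nonzero. Since $P_{j-1}$ is coprime to $p_j$,
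the literals $x_j$ and $\neg x_j$ are expressed by
$\langle j-1,0\rangle(t\bmod p_j\ne0)$ and $\langle j-1,0\rangle(t\bmod p_j=0)$.
Substituting these into $\varphi$ gives a predicate $\psi_0$. For $j\ge1$ put
\[
\psi_j=\psi_{j-1}\circ_j\langle j,P_{j-1}-1\rangle\psi_{j-1},
\]
where $\circ_j$ is $\vee$ if $\mathsf{Q}_j=\exists$, and $\wedge$ otherwise.

Suppose that $t\equiv-1\pmod{P_j}$. Then $\psi_j$ evaluates $\psi_{j-1}$ at $t$ and at
$t-P_j+P_{j-1}$. Both numbers are $\equiv-1\pmod{P_{j-1}}$, and they encode the same
values of $x_{j+1},\dots,x_m$. The first makes $x_j$ true and the second makes it
false. By induction on $j$, the predicate $\psi_j$ holds at such a $t$ iff
$\mathsf{Q}_jx_j\cdots\mathsf{Q}_1x_1\,\varphi$ holds for the values of
$x_{j+1},\dots,x_m$ encoded by $t$. So we can take $\chi=\bar C_{m,-1}\vee\psi_m$.
\end{proof}

\begin{lemma}
\label{lem:gap}
Given a predicate $\chi$ and $\kappa\in\{1,-1\}$, one can construct, in time
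polynomial in $m$ and the size of $\chi$, an OC-MDP of sign $\kappa$ with a state
$\start$, and rationals $\theta_0$ and $\Gamma>0$, such that:
\begin{itemize}
\item if $\chi$ holds at every $t\ge0$, then $V(\start,1)=\theta_0$;
\item if $\chi$ fails at some $t<P_m$, then $\kappa(\theta_0-V(\start,1))\ge\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\xi=1/(2P_m)$, so that $(1-\xi)^t\ge1/2$ for $t<P_m$. For each state $g$
introduced below, other than $\sink$ and $\start$, define $w_g(t)$ for $t\ge0$ by
\begin{equation}
\label{eq:w}
V(g,t+1)=(1-\xi)^t\Bigl(1-\tfrac\xi2+\kappa\xi\bigl(w_g(t)-\tfrac12\bigr)\Bigr).
\end{equation}
Along rules that do not change the counter, stochastic states average $w$, and the
controller maximizes $w$, for either sign.

For a state $r$ and a bit $b$, let $\tick(r,b)$ be the following stochastic state.
With probability $1-\xi$ it decrements the counter and moves to $r$. With
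probability $\xi$ it moves to $\sink$. The latter rule decrements the counter if
$\kappa(2b-1)=1$, and leaves it unchanged otherwise. Substituting
in~\eqref{eq:w} gives
\[
w_{\tick(r,b)}(0)=b,\qquad w_{\tick(r,b)}(t)=w_r(t-1)\quad(t\ge1).
\]
We now create a state for each gate of $\chi$. In the following list, only the rules
leaving tick states change the counter.
\begin{itemize}
\item The atom ``$t\bmod p_j\in E$'' is the state $a_0$ of a cycle of states
$a_l=\tick(a_{l+1},b_l)$, with indices modulo $p_j$, where $b_l=1$ iff $l\in E$.
Then $w_{a_0}(t)$ is the truth value of the atom.
\item At $\alpha\vee\beta$ the controller chooses between $\alpha$ and $\beta$. At
$\alpha\wedge\beta$ a fair coin does.
\item At $g=\alpha\since\beta$ the controller chooses between $\beta$ and a
stochastic state. That state moves to $\alpha$ with probability $\xi$, and to
$\tick(g,0)$ otherwise. With $w_g(-1)=0$, we get
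\begin{equation}
\label{eq:since}
w_g(t)=\max\bigl\{w_\beta(t),\ \xi w_\alpha(t)+(1-\xi)w_g(t-1)\bigr\}.
\end{equation}
\end{itemize}
By induction on the gate and on $t$, we have $0\le w_g(t)\le1$, and $w_g(t)=1$
whenever $g$ holds at $t$.

We claim that $1-w_g(t)\ge(\xi/2)^d$ whenever $g$ has depth $d$ and fails at some
$t<P_m$. This is clear for atoms, and so is the induction step for $\vee$ and
$\wedge$. For $g=\alpha\since\beta$, put $\gamma=(\xi/2)^{d-1}$. It suffices to show,
by induction on $t<P_m$, that $1-w_g(t)\ge(1-\xi)^t\xi\gamma$ if $g$ fails at $t$.
In that case $\beta$ fails at $t$, so the first term in~\eqref{eq:since} is at most
$1-\gamma$. If $\alpha$ fails at $t$, the second term is at most $1-\xi\gamma$. If
$t=0$, it is at most $\xi\le1-\xi\gamma$. In the remaining case $g$ fails at $t-1$,
and the second term is at most $1-(1-\xi)^t\xi\gamma$. This proves the claim.

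The stochastic state $\start$ increments the counter and stays with probability
$1-\xi$. With probability $\xi$ it moves to $\chi$ without changing the counter. So
$V(\start,1)=\sum_{t\ge0}\xi(1-\xi)^tV(\chi,t+1)$. With
$\theta_0=(1-\xi/2+\kappa\xi/2)/(2-\xi)$, equation~\eqref{eq:w} gives
\[
\kappa\bigl(\theta_0-V(\start,1)\bigr)
=\xi^2\sum_{t\ge0}(1-\xi)^{2t}\bigl(1-w_\chi(t)\bigr).
\]
The lemma follows with $\Gamma=(\xi/2)^{d+2}$, where $d$ is the depth of $\chi$. This
number has polynomial encoding size.
\end{proof}

\subsection{Undecidability of the Threshold Problem}
\label{sec:undec}

We first show that an OC-MDP can sum up the orbit of a piecewise linear
recurrence. For a nonnegative vector $x$, let $|x|$ be the sum of its entries.

\begin{lemma}
\label{lem:embed}
Let $B$ be a rational $m\times m$ matrix with entries of absolute value at most $4$,
and let $x_0\in\Qset^m$ have entries between $0$ and $1$. Put $x_{t+1}=(Bx_t)_+$ and
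$\mu=1/(32m)$. For either sign $\kappa$ one can construct an OC-MDP of sign $\kappa$
with a state $\start$, and rationals $\alpha$ and $\beta>0$, such that
\[
V(\start,1)=\alpha+\kappa\beta\sum_{t\ge0}\mu^t|x_t| .
\]
\end{lemma}

\begin{proof}
The series converges because $|x_{t+1}|\le4m|x_t|$. Put $\lambda=2\mu$, and set
$B_{0k}=0$ and $x_{0,0}=0$. We use stochastic states $\ell_0,\dots,\ell_m$ and states
$q_1,\dots,q_m$ of the controller. At $q_j$ the controller moves to $\ell_0$ or to
$\ell_j$ without changing the counter. From $\ell_j$ the play moves
\begin{itemize}
\item to $q_k$, for $k=1,\dots,m$, with probability $\lambda(4+B_{jk})$ and a
decrement;
\item to $\ell_0$ with probability $\frac12-\sum_k\lambda(4+B_{jk})$ and a decrement;
\item to $\sink$ with probability $\lambda(1+\kappa x_{0,j})$ and a decrement;
\item to $\sink$ with the remaining probability and no change of the counter.
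\end{itemize}
All these probabilities are nonnegative, since $8m\lambda=\frac12$.

Let $o_t=V(\ell_0,t+1)$. We claim that
\begin{equation}
\label{eq:offset}
V(q_j,t+1)=o_t+\kappa\lambda^{t+1}x_{t,j}\qquad(1\le j\le m).
\end{equation}
We have $o_0=\frac12+\lambda$ and $V(\ell_j,1)=o_0+\kappa\lambda x_{0,j}$, which gives
the claim for $t=0$. If it holds for $t$, then for $0\le j\le m$,
\[
V(\ell_j,t+2)=\tfrac12o_t+\kappa\lambda^{t+2}\Bigl(4|x_t|+\sum_kB_{jk}x_{t,k}\Bigr).
\]
The case $j=0$ reads
\begin{equation}
\label{eq:o}
o_{t+1}=\tfrac12o_t+4\kappa\lambda^{t+2}|x_t| .
\end{equation}
So in $(q_j,t+2)$ the controller chooses between the values $o_{t+1}$ and
$o_{t+1}+\kappa\lambda^{t+2}(Bx_t)_j$. For either sign, this
gives~\eqref{eq:offset} for $t+1$.

With probability $\frac12$ each, the state $\start$ increments the counter and stays,
or moves to $\ell_0$ without changing it. Then
$V(\start,1)=\sum_t2^{-t-1}o_t$, and~\eqref{eq:o} yields
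\[
V(\start,1)=\tfrac12o_0+\tfrac14V(\start,1)+4\kappa\mu^2\sum_{t\ge0}\mu^t|x_t| .
\]
Take $\alpha=\frac23o_0$ and $\beta=\frac{16}3\mu^2$.
\end{proof}

A \emph{FRACTRAN program} is a finite list of positive fractions. Started on a
positive integer, it repeatedly multiplies the current number by the first
fraction that gives an integer. It halts when there is no such fraction.

\begin{fact}[\cite{Conway87}]
\label{fact:conway}
It is undecidable whether a given FRACTRAN program halts on a given positive
integer.
\end{fact}

\begin{lemma}
\label{lem:undec}
Given a FRACTRAN program, an integer $n_0\ge1$, a sign $\kappa$ and a relation
${\bowtie}\in\{<,>\}$, one can construct an OC-MDP of sign $\kappa$ and a rational
$\theta$ such that $V(\start,1)\bowtie\theta$ if the program halts on $n_0$, and
$V(\start,1)=\theta$ otherwise.
\end{lemma}

\begin{proof}
Let $b$ be the product of the denominators of the program. Which fraction applies
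to a number, if any, depends only on its residue $\rho$ modulo $b$. Write this
fraction as $d_\rho/b$, with $d_\rho$ a positive integer. If none applies, call $\rho$
\emph{halting} and put $d_\rho=b$. This defines an infinite sequence of positive
integers $n_{k+1}=n_kd_\rho/b$, where $\rho=n_k\bmod b$. The program halts iff some
$n_k$ has a halting residue. Put $m=12b^3+5$ and $\mu=1/(32m)$.

\emph{A machine.}
The machine has a control triple $(\rho,\gamma,\rho')\in\{0,\dots,b-1\}^3$, three real
registers $u,v,r$, and a bit $z$. If $z=0$, it puts
$j=\lfloor(\gamma+d_\rho)/b\rfloor$ and makes the \emph{counting step}
\[
(\rho,\gamma,\rho')\mapsto\bigl(\rho,\ (\gamma+d_\rho)\bmod b,\ (\rho'+j)\bmod b\bigr),
\qquad(u,v,r)\mapsto(2u,\ 2^{-j}v,\ \mu^jr).
\]
If $z=1$, it makes the \emph{reloading step}
\[
(\rho,\gamma,\rho')\mapsto(\rho',0,0),\qquad(u,v,r)\mapsto(v,1,1).
\]
In both cases the new bit is $(4u-1-3z)_+$, computed from the old values.

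Say that \emph{phase $k$} begins when the control triple is $(n_k\bmod b,0,0)$ and
$(u,v,r,z)=(2^{-n_k},1,1,0)$. We start phase $0$ at time $0$. During phase $k$ the
register $u$ doubles in each step, and $z$ first becomes $1$ in the step that takes
$u$ from $\frac12$ to $1$. So there are exactly $n_k$ counting steps. Since $\gamma$
carries the remainders, their numbers $j$ add up to $n_kd_\rho/b=n_{k+1}$. At the
time $t_k$ when these steps are complete,
\[
(u,v,r,z)=(1,\ 2^{-n_{k+1}},\ \mu^{n_{k+1}},\ 1),\qquad\rho'=n_{k+1}\bmod b .
\]
One reloading step then begins phase $k+1$. Thus the registers always lie between
$0$ and $1$, and $z_t=1$ at the times $t_k$, while $z_t=0$ at all other times.
Moreover, $t_0=n_0$ and $t_{k+1}=t_k+1+n_{k+1}$.

The register $r$ plays no part in the simulation. Its purpose is the identity
$\mu^{t_k+1}r_{t_k}=\mu^{t_{k+1}}$, which gives
\begin{equation}
\label{eq:telescope}
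\sum_{t\ge0}\mu^tz_t-\sum_{t\ge0}\mu^{t+1}z_tr_t
=\sum_{k\ge0}\bigl(\mu^{t_k}-\mu^{t_{k+1}}\bigr)=\mu^{n_0}.
\end{equation}

\emph{The machine as a recurrence.}
We describe the coordinates of $x_t$ and their updates $x_{t+1}=(Bx_t)_+$. One
coordinate is constantly $1$, which lets us use affine forms. One coordinate is
$z$.

A \emph{situation} $e=(a_e,z_e)$ consists of a control triple and a bit. It
determines the next control triple. For each register $y\in\{u,v,r\}$, it also
determines the affine form $L_{e,y}$ in $u,v,r$ that gives the next value of $y$. For
each of the $2b^3$ situations and each register we use two coordinates, $X_{e,y}$ and
$\bar X_{e,y}$. We maintain the following invariant. For one situation $e$ that leads
to the current control triple, $X_{e,y}=y$ and $\bar X_{e,y}=1-y$ for all three
registers. For all other situations these coordinates are $0$. At time $0$ we use
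$e=((0,0,n_0\bmod b),1)$.

Under the invariant, the registers and the indicator $[a]$ of each control triple
$a$ are linear forms in the coordinates:
\[
y=\sum_eX_{e,y},\qquad[a]=\sum_{e\text{ leads to }a}(X_{e,u}+\bar X_{e,u}).
\]
In particular, the update of $z$ has the required form. Put $I_e=1-[a_e]+z$ if
$z_e=0$, and $I_e=2-[a_e]-z$ if $z_e=1$. For the current situation, $I_e=0$ and
$0\le L_{e,y}\le1$. For every other situation, $I_e\ge1$ and $0\le L_{e,y}\le2$. Hence
the updates
\[
X_{e,y}\mapsto(L_{e,y}-2I_e)_+,\qquad\bar X_{e,y}\mapsto(1-L_{e,y}-2I_e)_+
\]
preserve the invariant. These $12b^3$ coordinates always add up to $3$.

Two further coordinates start at $0$ and $1$, and are updated to $(z-r)_+$ and
$(1-z)_+$. Their sum is $1$ at time $0$, and $1-z_tr_t$ at time $t+1$.

The last coordinate, $g$, has two variants. In the first, $g_0=0$, and $g$ is updated
to the sum of $[a]$ over the triples $a$ whose first component is halting. In the
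second, $g_0=1$, and the sum is over the other triples.

There are $m$ coordinates in total. All coefficients in the updates have absolute
value at most $4$. So Lemma~\ref{lem:embed} applies, with the same $\mu$ that the
machine uses.

\emph{The value.}
Adding up the coordinates and using~\eqref{eq:telescope}, we obtain
\[
\sum_{t\ge0}\mu^t|x_t|=\frac{5+g_0}{1-\mu}+\mu^{n_0}+\sum_{t\ge0}\mu^t(g_t-g_0).
\]
If the program does not halt, the last sum is $0$. If it halts, that sum is positive
in the first variant and negative in the second. Take $\alpha$ and $\beta$ from
Lemma~\ref{lem:embed}, and put
\[
\theta=\alpha+\kappa\beta\Bigl(\frac{5+g_0}{1-\mu}+\mu^{n_0}\Bigr).
\]
Then $V(\start,1)-\theta=\kappa\beta\sum_t\mu^t(g_t-g_0)$, and one of the two variants
gives the relation $\bowtie$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

For OC-MDPs, the termination value can be approximated in polynomial time to
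inverse polynomial precision. The problem is PSPACE-complete at inverse exponential
precision, and exact comparison is undecidable. The last two statements also hold
for OC-SSGs. The OC-MDP algorithm of~\cite{BBEK13} is polynomial in $\log(1/\eps)$ for
fixed $\A$, and ours is polynomial in $\size\A$ for fixed $\eps$. By
Theorem~\ref{thm:main}(c), no algorithm is polynomial in $\size\A$ and $\log(1/\eps)$
together, unless $\mathrm{P}=\mathrm{PSPACE}$.

Some questions remain open. The polynomial-time scheme returns the value only, and
we have not shown that $\eps$-optimal strategies can be produced within the same
bound. The scheme also needs a convex or concave Bellman operator. For two players
and $1/\eps$ in unary, we do not know whether approximation reduces in polynomial
time to solving finite simple stochastic games. Finally, both algorithms use the
fact that a lower counter value is never worse for Max. This fails for selective
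termination, so the question of~\cite{BBEK13} whether that value can be approximated
is not settled here.

\end{document}
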